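\documentclass[reqno]{amsart}

\usepackage{amsmath, amsfonts, amssymb}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}[thm]
\newtheorem{prop}{Proposition}

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}

\title[Numbers of strings: periodicity and a gap]{The numbers of strings on essential tangle decompositions of a knot: periodicity and a gap theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every knot, the numbers of strings on its meridionally compressible essential tangle decompositions form, up to a finite set, a finite union of progressions $1+d\mathbb{N}$. For a composite knot this describes all essential tangle decompositions. We also prove that, for every knot, the number of strings on essential tangle decompositions is either unbounded or at most exponential in the crossing number.
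\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a knot in $S^3$ and let $S$ be a $2$-sphere meeting $K$ transversely in $2n>0$ points. Each ball bounded by $S$ contains $n$ arcs of $K$, its \textit{strings}, and $S$ defines an \textit{$n$-string tangle decomposition} of $K$. The decomposition and the sphere are called \textit{essential} if $n=1$ and both strings are knotted, or if $n\geq 2$ and neither ball contains a properly embedded disk that misses the strings and separates them. We denote by $\cN(K)$ the set of all $n$ for which $K$ has an $n$-string essential tangle decomposition.

An essential sphere $S$ with $n\geq 2$ is \textit{meridionally compressible} if there is a disk $O$, meeting $S$ in $\partial O$ and crossing $K$ once, such that neither sphere obtained by surgery on $S$ along $O$ bounds a ball meeting $K$ in a single unknotted arc\footnote{For a prime knot this means that each side of $\partial O$ in $S$ contains at least three points of $K$. For a hyperbolic knot such a disk exists exactly when $S-K$ has an accidental parabolic.}. We denote by $\cN_c(K)\subset\cN(K)$ the set of numbers of strings of these spheres.

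Tangles were introduced by Conway \cite{Conway}, and essential tangles go back to Kirby and Lickorish \cite{KL}. The set $\cN(K)$ is empty for small knots \cite{CGLS}, for tunnel number one knots \cite{GR} and for free genus one knots \cite{MO}. Ozawa \cite{Oz} found knots with exactly one essential tangle decomposition, and Mizuma and Tsutsumi \cite{MT} bounded the number of strings when no two strings are parallel. Nogueira \cite{N16} then showed that $\cN(K)$ can be infinite, by constructing satellite knots with $n$-string essential tangle decompositions for all $n\geq 2$. He later constructed knots with meridional essential surfaces of all topological types \cite{N18}, and also hyperbolic examples \cite{N21}. The spheres with $n\geq 3$ in the hyperbolic examples are meridionally compressible. A necessary condition for $\cN(K)$ to be infinite follows from work of Oertel \cite{Oe02}: the exterior of $K$ must contain an essential surface of genus one.

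These constructions leave open what happens for an arbitrary knot. What forces the number of strings to be unbounded, and what form does the set of these numbers take? Our main theorem answers both questions for meridionally compressible decompositions. Throughout, $t$ is the number of tetrahedra in a simplicial triangulation of $S^3$ that contains $K$ in its $1$-skeleton. It can be taken to be at most linear in the crossing number \cite{HLP}.

\begin{thm}\label{main}
For every knot $K$ there is a set $\cD(K)$ of positive integers, none larger than $2^{8t}$, such that $\cN_c(K)$ is contained in
\[
\{\,n\geq 2 \;:\; n\equiv 1 \pmod d \text{ for some } d\in\cD(K)\,\}
\]
and contains all but finitely many of its elements.
\end{thm}

Thus a single meridionally compressible essential sphere makes the number of strings unbounded. If for one such sphere $n-1$ is a prime larger than $2^{8t}$, then all sufficiently large numbers of strings occur. For composite knots the theorem applies to every decomposition.

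\begin{cor}\label{cor}
If $K$ is composite, then $\cN(K)=\{1\}\cup\cN_c(K)$. Hence, up to a finite set, $\cN(K)$ is a finite union of progressions $1+d\mathbb{N}$. Furthermore:
\begin{itemize}
\item[(a)] $\cN(K)$ is infinite if, and only if, some prime summand of $K$ has an essential tangle decomposition;
\item[(b)] $\cN(K)$ contains every $n\geq 1$ if, and only if, it contains $2$;
\item[(c)] for each $d\geq 1$ some composite knot has $\cN(K)=\{1,1+d,1+2d,\ldots\}$.
\end{itemize}
\end{cor}

The second theorem makes no assumption on the knot or on the sphere.

\begin{thm}\label{gap}
Let $K$ be any knot. If $n\in\cN(K)$ and $n>2^{8t}$, then $\cN(K)$ contains an integer strictly between $n$ and $2n$. Hence the number of strings on essential tangle decompositions of $K$ is either at most $2^{8t}$ or unbounded. No function of $t$ with subexponential growth has this property.
\end{thm}

As an illustration, $\cN(8_{16})=\{2\}$ (see \cite{Oz, N21}) and the trefoil has no essential tangle decomposition, but their connected sum has one with $n$ strings for every $n$. We also show, in Proposition \ref{genus}, that each $n\in\cN_c(K)$ gives connected essential surfaces of genus $g$ with $2(n-g)$ meridional boundary components, for all $0\leq g\leq n$. So every composite knot with an essential Conway sphere has meridional essential surfaces of all genera and all even numbers of boundary components, like the examples of \cite{N18}.

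Theorem \ref{main} is false with $\cN(K)$ in place of $\cN_c(K)$: by Corollary \ref{cor}(b) and Lemma \ref{cable}, for each $p\geq 2$ there is a cable knot with $\cN(K)=\{p,2p,3p,\ldots\}$. We do not know whether $\cN(K)$ is eventually periodic for every prime knot, nor whether $\cD(K)$ ever needs more than one element.

The proofs build on two known constructions. The first is tubing along the knot, used by Menasco \cite{Me}, Oertel \cite{Oe84}, and Finkelstein and Moriah \cite{FM}. Concentric tubes between parallel copies of a surface appear in a construction of L\'opez-Garc\'ia, described in \cite[Section 2]{N21}, and coprimality governs the connectedness of closed surfaces in the examples of \cite{DGR, Lee, Ba}. The second construction is the exchange annulus, which Jaco and Tollefson \cite{JT} used to characterize vertex normal spheres. Lemma \ref{lattice} is an integral counterpart of their characterization.

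We work in the piecewise linear category, and all isotopies preserve $K$ as a set. In Section \ref{tubes} we obtain a progression $1+d\mathbb{N}$ from each meridionally compressible sphere. In Section \ref{annuli} we study exchanges of disks along annuli. In Section \ref{proofs} we use these exchanges to lower $d$ until it is bounded, and we prove the results stated above.

\section{Meridional essential surfaces from concentric tubes}\label{tubes}

It is convenient to regard meridional surfaces as closed surfaces in $S^3$.

\begin{defn}\label{essential}
A \textit{meridional surface} is a closed surface $F\subset S^3$, transverse to $K$, each component of which meets $K$. The points of $F\cap K$ are its \textit{punctures}. A simple closed curve in $F-K$ is \textit{trivial} if it bounds an unpunctured disk in $F$. A \textit{compressing disk} is a disk $E\subset S^3-K$ with $E\cap F=\partial E$ non-trivial, and $F$ is \textit{incompressible} if it has none. A sphere is \textit{trivial} if it bounds a ball meeting $K$ in a single unknotted arc. The surface $F$ is \textit{essential} if it is incompressible and no component is a trivial sphere. We write
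\[
m(F)=\tfrac12\big(|F\cap K|-\chi(F)\big).
\]
\end{defn}

For spheres this agrees with the definition in the introduction, and a sphere with $n$ strings on each side has $m=n-1$. In particular, an incompressible sphere with $m>0$ is essential. We say that a surface is \textit{injective} if, with its punctures removed, it is $\pi_1$-injective in $S^3-K$. We use three standard facts.

\begin{itemize}
\item[(F1)] $F$ is incompressible if, and only if, each of its components is injective.
\item[(F2)] An essential surface $F$ has no \textit{bridge disk}, that is, no disk bounded by an arc of $K$ and an arc of $F$ whose interior misses $F\cup K$. Indeed, the frontier of a neighborhood of a bridge disk compresses $F$, unless the component involved is a trivial sphere.
\item[(F3)] If $D\subset F$ is an unpunctured disk and $E\subset S^3-K$ is a disk with $E\cap F=\partial E=\partial D$, then $(F-D)\cup E$ is isotopic to $F$. Indeed, $D\cup E$ bounds a ball missing $K$, and each component of $F-D$ meets $K$ and so lies outside this ball.
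\end{itemize}

Let $a$ be one of the arcs into which $F$ cuts $K$. To \textit{tube} $F$ along $a$ is to remove small disks around the ends of $a$ and to join their boundaries by an annulus in the boundary of a thin neighborhood $N(a)$. Tubing does not change $m$. It is inverse to surgery along a once-punctured disk.

\begin{lem}\label{untube}
If tubing $F$ along $a$ gives an incompressible surface $F_1$, then $F$ is incompressible.
\end{lem}
\begin{proof}
A compressing disk $E$ for $F$ misses $K$, so we can assume that it misses the tube. Then $\partial E$ bounds an unpunctured disk in $F_1$. This disk cannot contain the tube, because a meridian is not null-homotopic in $S^3-K$. So $\partial E$ is trivial in $F$, a contradiction.
\end{proof}

The converse can fail for a first tube, but it holds for a tube that runs inside another one.

\begin{lem}\label{second}
Let $F_1$ be obtained by tubing $F$ along $a$, and suppose that $F$ and $F_1$ are essential meridional surfaces. Let $b$ be the arc containing $a$ among those into which $F_1$ cuts $K$. Then the surface $F_2$ obtained by tubing $F_1$ along $b$ is incompressible.
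\end{lem}
\begin{proof}
Let $O_1$ be a once-punctured disk spanning the first tube at its middle. The second tube cuts $O_1$ into a once-punctured disk $O_2$ and an annulus $R$. Color the components of $S^3-F_2$ black and white, with different colors on the two sides of $F_2$, so that $O_2$ is white and $R$ is black.

Suppose that $E$ is a compressing disk for $F_2$, and let $Z$ be whichever of $O_2$ and $R$ has the color of $E$. The disk $E$ is disjoint from the interior of the other one. As $Z$ is injective, the usual innermost curve and outermost arc surgeries on $E$ remove the closed curves of $E\cap Z$ and the arcs that cut an unpunctured disk from $Z$. After this, either $E\cap Z$ is empty, or $Z=R$ and $E\cap R$ consists of spanning arcs of $R$.

If $E\cap Z$ is empty, then $E$ misses $O_2$. Surgery on $F_2$ along $O_2$ gives a copy of $F_1$, in which $\partial E$ bounds an unpunctured disk. That disk contains neither copy of $O_2$, so it lies in $F_2$. This is a contradiction.

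Otherwise, an outermost arc in $E$ cuts off a disk $E_0$ bounded by a spanning arc of $R$ and an arc $\beta\subset F_2$. As $E$ is black, every point where $\partial E$ crosses $\partial R$ is an end of an arc of $E\cap R$. So the interior of $\beta$ misses $\partial R$. Surger $F_2$ along $O_2$ and then along $O_1$, obtaining a copy of $F$. We do this so that, on the side of $O_1$ from which $E_0$ reaches $R$, the first tube is capped by $O_1$ and the second tube is capped by a nearby parallel copy of $O_2$. These two caps are joined by a short arc of $K$. Extending $E_0$ radially to this arc gives a bridge disk for $F$, which contradicts (F2).
\end{proof}

\begin{defn}\label{triple}
A \textit{tubing triple} $(S_1,S_2,a)$ consists of disjoint essential spheres $S_1$ and $S_2$, with $m(S_1)+m(S_2)>0$, and an arc $a\subset K$ from $S_1$ to $S_2$ with interior disjoint from both, such that the sphere $P$ obtained by tubing along $a$ is incompressible. Its \textit{type} is $(m_1,m_2)=(m(S_1),m(S_2))$, and its \textit{modulus} is $\gcd(m_1,m_2)$.

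We denote by $B_i$ the ball bounded by $S_i$ that is disjoint from the other sphere, and by $M$ the region between the spheres. A sphere is \textit{behind $S_1$} if it lies in the interior of $B_1$ and meets the string of $B_1$ that continues $a$.
\end{defn}

By Lemma \ref{untube}, the meridionally compressible essential spheres are exactly the spheres $P$ that come from tubing triples. So $\cN_c(K)$ is the set of numbers $1+m_1+m_2$, where $(m_1,m_2)$ ranges over the types of tubing triples. One of $m_1$, $m_2$ may be zero when $K$ is composite.

\begin{lem}\label{behind}
Let $(S_1,S_2,a)$ be a tubing triple of type $(m_1,m_2)$, with tubed sphere $P$. Let $S_3$ be an essential sphere behind $S_1$, and write $m_3=m(S_3)$.
\begin{itemize}
\item[(a)] There is a tubing triple $(S_3,P,b)$. The ball bounded by $P$ and disjoint from $S_3$ is the closure of $M-N(a)$.
\item[(b)] For every $j\geq 1$ there is a tubing triple of type $(m_3,\,m_2+jm_1)$.
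\end{itemize}
\end{lem}
\begin{proof}
(a) Apply Lemma \ref{second} to $F=S_1\cup S_2\cup S_3$ and $F_1=P\cup S_3$. In one direction the arc $b$ continues $a$ into $B_1$ and ends on $S_3$. In the other direction it runs along a whole string of $B_2$ and ends on $P$. So $F_2$ is obtained by tubing $S_3$ to $P$, and it is incompressible. The second assertion holds because $S_3$ lies in the ball $B_1\cup N(a)\cup B_2$.

(b) Let $S_1'$ be a parallel copy of $S_1$ in $B_1$, in a collar that misses $S_3$. It is behind $S_1$, so (a) gives a tubing triple $(S_1',P,b)$ of type $(m_1,m_2+m_1)$. In this triple $S_3$ is behind $S_1'$. Perform this step $j-1$ times, and then apply (a) to $S_3$.
\end{proof}

\begin{prop}\label{farey}
Suppose that $K$ has a tubing triple of type $(m_1,m_2)$ and modulus $d$. Then $1+xm_1+ym_2\in\cN_c(K)$ for all coprime positive integers $x$ and $y$. In particular, $\cN_c(K)$ contains every sufficiently large $n\equiv 1\pmod d$.
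\end{prop}
\begin{proof}
We use induction on $x+y$, for all triples at once. The case $x=y=1$ holds by definition. Otherwise, by symmetry, assume that $x>y$. Lemma \ref{behind}(a), applied to a parallel copy of $S_1$, gives a triple of type $(m_1,m_1+m_2)$. Since $xm_1+ym_2=(x-y)m_1+y(m_1+m_2)$, the first assertion follows.

For the second assertion we must write each large multiple $Nd$ as $xm_1+ym_2$, with $x$ and $y$ positive and coprime. If $m_2=0$ take $y=1$, and similarly if $m_1=0$. Otherwise let $u=m_1/d$ and $v=m_2/d$. The positive solutions of $xu+yv=N$ are the pairs $(x_0+jv,\,y_0-ju)$, where $j$ ranges over at least $N/(uv)-1$ consecutive integers. A prime that divides both entries divides $N$, and it does so for at most one residue class of $j$. By inclusion and exclusion, the number of coprime solutions is at least
\[
\Big(\frac{N}{uv}-1\Big)\frac{\varphi(N)}{N}-2^{\omega(N)},
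\]
where $\varphi$ is Euler's function and $\omega(N)$ is the number of primes dividing $N$. This is positive for large $N$, because $\varphi(N)/2^{\omega(N)}$ tends to infinity.
\end{proof}

\begin{prop}\label{genus}
If $n\in\cN_c(K)$ and $0\leq g\leq n$, then the exterior of $K$ contains a connected essential surface of genus $g$ with $2(n-g)$ meridional boundary components.
\end{prop}
\begin{proof}
Take a tubing triple with $m_1+m_2=n-1$, and let $F_0=S_1\cup S_2$ and $F_1=P$. For $1\leq j\leq n$, let $F_{j+1}$ be obtained by tubing $F_j$ along the arc that contains $a$. Then $F_{g+1}$ is connected, has genus $g$ and has $2(n-g)$ punctures. By Lemma \ref{second} and induction it is incompressible. Its intersection with the exterior of $K$ has Euler characteristic $2-2n<0$, so it is essential.
\end{proof}

\section{Exchanges of disks along annuli in essential tangles}\label{annuli}

By Proposition \ref{farey}, each tubing triple gives a progression. To see that finitely many of these progressions suffice, we need new spheres to which Lemma \ref{behind} can be applied. They come from annuli.

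\begin{lem}\label{exchange}
Let $S$ be an essential sphere bounding a ball $B$, and let $A\subset B-K$ be a properly embedded annulus. Let $D$ and $D'$ be the disjoint disks that $\partial A$ bounds in $S$, with $k$ and $k'$ punctures, and let $C\subset S$ be the annulus between them. Suppose that $k,k'\geq 1$ and that $A$ is not parallel to $C$ in $B-K$. Then the interior of $B$ contains an incompressible sphere $S'$ with
\[
m(S')=m(S)+\tfrac12(k-k')
\]
that meets every string of $B$ having an end in $D\cup C$.
\end{lem}
\begin{proof}
The annulus $A$ separates $B$ into a ball $W$, bounded by $D\cup A\cup D'$, and a region $Y$, bounded by $C\cup A$. Take a collar $D\times[0,1]$ of $D=D\times\{0\}$ in $W$, in which $K$ is vertical and which meets $A$ in $A_0=\partial D\times[0,1]$. Let $D_1=D\times\{1\}$, and let $A_1$ and $W_1$ be the closures of what remains of $A$ and $W$ after the collar is removed. Define
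\[
S'=D\cup C\cup A_1\cup D_1 .
\]
On one side this sphere bounds $U=Y\cup(D\times[0,1])$. On the other side it bounds $U'=B'\cup W_1$, where $B'$ is the other ball bounded by $S$ and $B'\cap W_1=D'$. After a small push into $U$, the sphere $S'$ meets $K$ as stated. It remains to prove that it is incompressible.

As $D$ and $D'$ are both punctured, the subsurfaces $D$, $D'$, $C$ and $D\cup C$ of $S$ are injective. Hence so are $D_1$, $A_0$, $C\cup A_1$ and $A_1\cup D_1$. Suppose that $E$ is a compressing disk for $S'$.

1. Assume that $E\subset U$. As $A_0$ is injective, we can arrange that $E\cap A_0$ consists of spanning arcs of $A_0$. If there are none, then $\partial E$ lies in $D$, $D_1$ or $C\cup A_1$, and so is trivial. Otherwise consider an outermost disk of $E$. It does not lie in $D\times[0,1]$, since no arc of $D\cup D_1$ joins $D$ to $D_1$. So it lies in $Y$, and after an isotopy it is a boundary compressing disk for $A$ that meets $A$ in one spanning arc.

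The boundary compression turns $A$ into a properly embedded disk in $B-K$. The boundary of this disk has $D$ and $D'$ on one side, and $C$ minus a band on the other. As $S$ is incompressible, the latter side is unpunctured, and the two disks bound a ball missing $K$. Undoing the boundary compression shows that $Y$ is a product between $A$ and $C$ that misses $K$. This contradicts the hypothesis.

2. Assume that $E\subset U'$, and choose $E$ so that $|\partial E\cap\partial D'|$ is minimal. As $D'$ is injective, we can also assume that $E\cap D'$ has no closed curves. If $E$ misses $D'$, then $\partial E$ lies in $D\cup C$ or in $A_1\cup D_1$, and so is trivial. Otherwise, let $E_0\subset B'$ be one of the disks into which $D'$ cuts $E$. As $S$ is incompressible, $\partial E_0$ bounds an unpunctured disk in $S$, and an outermost arc of $\partial D'$ cuts a bigon from that disk.

If the bigon lies in $D\cup C$, then an isotopy of $\partial E$ in $S'-K$ reduces $|\partial E\cap\partial D'|$. If it lies in $D'$, then some arc of $E\cap D'$ cuts an unpunctured disk from $D'$. Surgery on $E$ along an outermost such disk gives two disks that meet $\partial D'$ in fewer points, and one of them is a compressing disk. Both cases contradict minimality.
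\end{proof}

We now look for such annuli by means of normal surfaces. Let $\cT$ be a simplicial triangulation of $S^3$, with $t$ tetrahedra, that contains $K$ in its $1$-skeleton. The \textit{weight} $w$ of a surface is its number of intersections with the $1$-skeleton.

For the rest of this section, $F$ is an essential sphere or a union of two disjoint essential spheres, with least weight in its isotopy class. We can take $F$ to be normal. In fact, the usual normalization uses disk replacements, which are isotopies by (F3) and do not increase the weight, and isotopies across disks bounded by an arc of $F$ and an arc of an edge. A disk of the second kind does not exist: it would reduce the weight if the edge is not in $K$, and would contradict (F2) if the edge is in $K$. The normal disks give $F$ a cell structure.

\begin{defn}\label{exchange annulus}
Let $\Gamma$ be the following graph. Its vertices are the segments of edges of $\cT$ between consecutive points of $F$. Its edges are the rectangles in faces of $\cT$ between consecutive parallel normal arcs of $F$. The union $\bar A$ of the rectangles in a simple cycle of $\Gamma$ is an \textit{exchange annulus}.
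\end{defn}

The union $\bar A$ is an embedded $I$-bundle over a circle that meets $F$ exactly in its boundary. It is an annulus, because a M\"obius band together with a disk of $F$ would be a projective plane in $S^3$.

We associate to $\bar A$ two disks $\bar D,\bar D'\subset F$, bounded by $\partial\bar A$ and lying on the same side of $\bar A$. If $\partial\bar A$ lies in one sphere, they are the two disjoint disks that it bounds. These are on the same side, since $\bar A$ separates one of the balls bounded by that sphere. If $\partial \bar A$ meets both spheres, then $\bar A$ separates the region between them, and we choose either side.

Push $\bar A$ slightly to this side. The result is an annulus $A$ that misses the $1$-skeleton, and hence misses $K$. Its boundary bounds slightly smaller disks $D\subset\bar D$ and $D'\subset\bar D'$, which contain exactly the interior vertices of $\bar D$ and $\bar D'$. We denote their numbers of punctures by $k$ and $k'$.

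\begin{lem}\label{weight}
With this notation, the following hold.
\begin{itemize}
\item[(a)] $k=0$ if, and only if, $k'=0$. When $\partial A$ meets both spheres, the same equivalence holds for the numbers of punctures in the disks complementary to $D$ and $D'$.
\item[(b)] When $\partial A$ lies in one sphere, $A$ is not parallel in $S^3-K$ to the annulus $C$ between $D$ and $D'$.
\end{itemize}
\end{lem}
\begin{proof}
(a) Suppose that $k=0$ and $k'>0$. Pushing $A\cup D$ off $F$ gives a disk $E\subset S^3-K$, of weight $w(D)$, with $E\cap F=\partial D'$. So the disk $D''$ complementary to $D'$ in its sphere is unpunctured. By (F3) we can replace $D''$ by $E$, and therefore $w(D)\geq w(D'')$.

If $\partial A$ lies in one sphere, then $D''=D\cup C$. As $C$ contains the vertices of $\partial\bar A$, we get $w(D'')>w(D)$, a contradiction.

Suppose that $\partial A$ meets both spheres, and let $v>0$ be the number of vertices in each component of $\partial\bar A$. As $D''$ is unpunctured and contains one of these components, $\bar A$ misses $K$. Hence $\bar D$ is unpunctured. Push $\bar A$ to the other side and make the opposite replacement. This removes a neighborhood of $\bar D$, of weight $w(D)+v$, and inserts a disk of weight $w(D'')-v$. The weight of $F$ decreases, a contradiction.

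For the complementary disks there are two cases. If $\bar A$ contains a segment of $K$, then both are punctured. If not, apply the first assertion with the other choice of side.

(b) Suppose that $A$ and $C$ bound a product region missing $K$. Then $C$ is unpunctured, so by (a) both $D$ and $D'$ are punctured. Thus every component of $F-C$ meets $K$ and lies outside the product region. The isotopy of $C$ to $A$ then reduces the weight of $F$, a contradiction.
\end{proof}

We say that a normal surface $G$ is \textit{supported by $F$} if each normal disk type of $G$ occurs in $F$. The surface $G$ is not assumed to be planar or incompressible.

\begin{lem}\label{lattice}
Let $S_i$ be the components of $F$, and let $G$ be supported by $F$. There are integers $x_i$, and a finite list of exchange annuli with numbers of punctures $(k_j,k_j')$, such that
\[
\chi(G)=2\sum_i x_i,\qquad |G\cap K|=\sum_i x_i\,|S_i\cap K|+\sum_j (k_j-k_j').
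\]
Consequently, $m(G)=\sum_i x_i\,m(S_i)+\sum_j\frac12(k_j-k_j')$.
\end{lem}
\begin{proof}
Color the components of $S^3-F$ alternately black and white, and orient $F$, and so each of its normal disks, as the boundary of the black part. For each normal disk of $G$ choose a normal disk of $F$ of the same type. The sum of the chosen disks is a cellular $2$-chain $z$ in $F$.

We define a map $\Phi$ from the chains of $\Gamma$ to the chains of $F$. A segment is sent to the sum of its two ends. A rectangle, directed from one of its segments to the other, is sent to the sum of its two normal arcs, both with that direction. Then $\partial\Phi=\Phi\partial$. Also, $\Phi$ is injective on $0$-chains: if $p_1,\ldots,p_r$ are the consecutive points of $F$ on an edge, the sums $p_h+p_{h+1}$ are linearly independent.

Fix a normal arc type in a face of $\cT$, and let $\alpha_1,\ldots,\alpha_s$ be the arcs of $F$ of this type, in order. Choose one of the two tetrahedra at this face, and orient each $\alpha_h$ as part of the boundary of the normal disk of $F$ in that tetrahedron. The rectangle between two consecutive arcs has a single color, so consecutive arcs have opposite directions. Hence $\alpha_h-\alpha_{h+1}$ is in the image of $\Phi$. The matching equation of $G$ for this arc type says that the coefficients of $\alpha_1,\ldots,\alpha_s$ in $\partial z$ add up to zero. Applying this to every arc type, we get $\partial z=\Phi(y)$ for an integral $1$-chain $y$ of $\Gamma$.

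As $\Phi(\partial y)=\partial\partial z=0$, the chain $y$ is a cycle. Write it as a sum of directed simple cycles $\gamma_j$, and let $\bar D_j$, $\bar D_j'$ be the disks associated to the corresponding exchange annuli. Along each rectangle of $\gamma_j$ these two disks lie in the same tetrahedron, so their oriented boundaries have opposite directions. After interchanging their names if necessary, $\Phi(\gamma_j)=\partial(\bar D_j-\bar D_j')$. Therefore $z-\sum_j(\bar D_j-\bar D_j')$ is a $2$-cycle of $F$, and there are integers $x_i$ with
\begin{equation}\label{chain}
z=\sum_i x_iS_i+\sum_j(\bar D_j-\bar D_j').
\end{equation}

Give the value $1/\deg(e)$ to each corner of a normal disk on an edge $e$, where $\deg(e)\geq 3$ is the number of tetrahedra around $e$. For a normal disk $\sigma$ with $q$ sides, let $\nu(\sigma)$ be the sum of the values of its corners on $K$, and let $\epsilon(\sigma)$ be $1-q/2$ plus the sum of the values of all its corners. These numbers depend only on the type of $\sigma$. Extended linearly, $\nu$ and $\epsilon$ give the number of punctures and the Euler characteristic of any closed normal surface. In particular, $\nu(z)=|G\cap K|$ and $\epsilon(z)=\chi(G)$.

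The disks $\bar D_j$ and $\bar D_j'$ have equally many boundary edges, and at corresponding boundary vertices they occupy the same tetrahedra around the same edge of $\cT$. So their boundary contributions cancel, which gives $\epsilon(\bar D_j-\bar D_j')=0$ and $\nu(\bar D_j-\bar D_j')=k_j-k_j'$. Applying $\epsilon$ and $\nu$ to \eqref{chain} proves the lemma.
\end{proof}

\begin{lem}\label{small}
Some normal surface $G$ supported by $F$ has $0<\frac12|G\cap K|\leq 2^{8t}$. If $m(F)>0$, then some normal surface $G$ supported by $F$ has $0<m(G)\leq 2^{8t}$.
\end{lem}
\begin{proof}
The non-negative solutions of the matching equations that use only disk types of $F$ form a face of the normal solution cone. Every non-zero integer point of this face is a normal surface supported by $F$. By \cite[Lemma 6.1]{HLP}, the smallest such point on an extreme ray has all its coordinates at most $2^{7t-1}$. At most $5t$ of these coordinates are non-zero.

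The linear functions $\nu/2$ and $m=(\nu-\epsilon)/2$ are at most $2/3$ on each normal disk. So at these points they are at most $\frac23\cdot 5t\cdot 2^{7t-1}\leq 2^{8t}$. Finally, a linear function that is positive on $F$ is positive on some extreme ray of the face.
\end{proof}

\section{The numbers of strings on essential tangle decompositions of a knot}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\cD(K)$ be the set of moduli of tubing triples that are minimal with respect to divisibility. If $n\in\cN_c(K)$, then $n-1=m_1+m_2$ for some triple, so $n-1$ is divisible by an element of $\cD(K)$. Conversely, for each $d\in\cD(K)$, Proposition \ref{farey} shows that $\cN_c(K)$ contains all large $n\equiv 1\pmod d$. It remains to prove that each $d\in\cD(K)$ is at most $2^{8t}$, which also shows that $\cD(K)$ is finite. Fix such a $d$.

\medskip
\noindent\textit{Claim.} Let $(S_1,S_2,a)$ be any tubing triple of modulus $d$. If $A$ is an annulus in $B_1$ or $B_2$ that satisfies the hypotheses of Lemma \ref{exchange}, then $k\equiv k'\pmod{2d}$.

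\medskip
Say that $A\subset B_1$, and name the disks so that the end of $a$ is not in $D'$. Lemma \ref{exchange} gives an incompressible sphere $S_3$ behind $S_1$ with $m_3=m_1+\frac12(k-k')$. It suffices to show that $d$ divides $m_3$. So we can assume that $m_3>0$, and then $S_3$ is essential.

Let $e=\gcd(m_1,m_2,m_3)$, and let $j\geq1$ be the product of the primes that divide $m_3/e$ but not $m_2/e$. Then $\gcd(m_3,\,m_2+jm_1)=e$. By Lemma \ref{behind}(b), $e$ is the modulus of a tubing triple. As $e$ divides $d$, minimality gives $e=d$. This proves the claim.

\medskip
Now fix a tubing triple $(S_1,S_2,a)$ of modulus $d$, and isotope $F=S_1\cup S_2$ to be normal and of least weight. We will show that $k\equiv k'\pmod{2d}$ for every exchange annulus of $F$. Let $A$ be the pushed annulus. By Lemma \ref{weight}(a) we can assume that $k,k'\geq 1$. If $A$ lies in $B_1$ or $B_2$, the congruence follows from Lemma \ref{weight}(b) and the claim.

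Suppose then that $A\subset M$. Form the tubed sphere $P$ with a tube thin enough to miss $A$, and let $B_P$ be the closure of $M-N(a)$. By Lemma \ref{behind}(a), $P$ and a parallel copy of $S_1$ belong to a tubing triple of modulus $\gcd(m_1,m_1+m_2)=d$, and $B_P$ is the ball bounded by $P$ that is disjoint from the other sphere. So the claim applies to annuli in $B_P$. Let $l$ and $l'$ be the numbers of punctures in the disjoint disks that $\partial A$ bounds in $P$, and let $C_P\subset P$ be the annulus between these disks.

1. Assume that $\partial A$ lies in one sphere, say $S_1$. In passing from $S_1$ to $P$, the puncture at the end of $a$ is replaced by $2m_2+1$ punctures. Hence $l,l'\geq1$ and $l-l'\equiv k-k'\pmod{2d}$. If $A$ were parallel to $C_P$ in $B_P-K$, then $C_P$ would be unpunctured. It would then be the annulus $C\subset S_1$, contradicting Lemma \ref{weight}(b). So the claim gives $l\equiv l'\pmod{2d}$.

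2. Assume that $\partial A$ meets both spheres, with $D\subset S_1$. The annulus $A$ separates $M$, and the disjoint disks in $P$ are the disks of $S_1$ and $S_2$ on the side that does not contain $a$. So $(l,l')$ is either $(k,k')$ or $(2m_1+2-k,\;2m_2+2-k')$, and it suffices to prove that $l\equiv l'\pmod{2d}$. By Lemma \ref{weight}(a) we can assume that $l,l'\geq 1$. If $C_P$ is unpunctured, then $l=2m_1+1$ and $l'=2m_2+1$, and the congruence holds. If $C_P$ is punctured, then $A$ is not parallel to it in $B_P-K$, and the claim applies.

Thus $d$ divides $m_1$, $m_2$ and $\frac12(k-k')$ for every exchange annulus of $F$. By Lemma \ref{lattice}, $d$ divides $m(G)$ for every normal surface $G$ supported by $F$. By Lemma \ref{small}, $d\leq 2^{8t}$.
\end{proof}

For the remaining statements we need to follow essential spheres through connected sums and cables. The first lemma refines an observation of Rieck and Sedgwick \cite[Section 3]{RS}. The second belongs to the study of tangle decompositions of satellite knots in \cite{HMO}, and we include its short proof.

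\begin{lem}\label{sum}
Let $K=K_1\#K_2$. Then $\cN(K_1)\cup\cN(K_2)\subset\cN(K)$. If $n\in\cN(K)$, then $n-1$ is a sum, possibly empty, of numbers $n'-1$ with $n'\in\cN(K_1)\cup\cN(K_2)$.
\end{lem}
\begin{proof}
Given an essential sphere for $K_1$, tie $K_2$ in a small ball disjoint from it. There is a map from the exterior of $K$ to the exterior of $K_1$ that is the identity outside this ball. So the sphere is still injective, and it is essential for $K$.

Let $\Sigma$ be the sphere that defines the connected sum. We show that $m(S)$ is a sum as stated for every incompressible meridional sphere $S$, by induction on the number of curves in $S\cap\Sigma$. If there are none, then $S$ lies on one side of $\Sigma$ and is injective for $K_1$ or for $K_2$. So either $m(S)=0$ or $S$ is essential for that summand. Otherwise, some innermost disk $O\subset\Sigma$ has at most one puncture. If $O$ is unpunctured, (F3) reduces the number of curves. If $O$ is punctured, surgery along $O$ gives two spheres with fewer curves. They are incompressible by Lemma \ref{untube}, and their values of $m$ add up to $m(S)$.
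\end{proof}

\begin{lem}\label{cable}
If $K$ is the $(p,1)$-cable of a non-trivial knot $J$, with winding number $p\geq 2$, then $\cN(K)=\{pn: n\in\cN(J)\}$.
\end{lem}
\begin{proof}
The exterior of $K$ is the union of the exterior of $J$ and a cable space $X$ along an incompressible torus. A connected meridional planar essential surface can be isotoped to meet both pieces in essential surfaces. In the Seifert fibered space $X$ each component is then horizontal or vertical. The meridian of $K$ is not a fiber, so some component is horizontal. As vertical surfaces meet horizontal ones, all components are horizontal.

A connected horizontal surface in $X$ is determined up to isotopy by its slope on the boundary of the exterior of $K$. So each component is a meridian disk of the companion solid torus, with $p$ punctures. The rest of the surface is therefore a connected meridional planar essential surface for $J$. Conversely, capping such a surface for $J$ with these punctured disks gives an essential surface for $K$, because it is essential on both sides of an incompressible torus.
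\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\Sigma$ be an essential sphere with two punctures, and let $S$ be an essential sphere with $m(S)>0$, isotoped to meet $\Sigma$ minimally. We show that $S$ is meridionally compressible.

Suppose that $S$ misses $\Sigma$. Take an arc of $K$ from $\Sigma$ to $S$ with interior disjoint from both. Remove from $\Sigma$ a small disk around the end of this arc, and extend what remains by a tube along the arc until it reaches $S$. This gives a once-punctured disk with boundary in $S$. Surgery along it produces a copy of $\Sigma$ and a sphere with as many punctures as $S$. So $S$ comes from a tubing triple of type $(m(S),0)$.

Suppose that $S$ meets $\Sigma$, and take an innermost disk $O\subset\Sigma$ with at most one puncture. By (F3) and minimality, $O$ is punctured. Surgery along $O$ gives two spheres $S_1$ and $S_2$, which are incompressible by Lemma \ref{untube}. Assume that $S_1$ bounds a ball meeting $K$ in a single unknotted arc. The complement of that arc in the ball has cyclic fundamental group, and $m(S_2)>0$, so $S_2$ lies outside the ball. Then a once-punctured disk of $S$ can be pushed across the ball and past $O$, which contradicts minimality. The same argument applies to $S_2$. So $S$ is meridionally compressible, and $\cN(K)=\{1\}\cup\cN_c(K)$.

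(a) By Proposition \ref{farey}, $\cN(K)$ is infinite exactly when it contains some $n\geq2$. By Lemma \ref{sum}, this happens exactly when some prime summand has an essential tangle decomposition.

(b) If $2\in\cN(K)$, then there is a tubing triple of type $(1,0)$. Proposition \ref{farey}, with $y=1$, gives every $n\geq 2$.

(c) The trefoil $T$ has $\cN(T)=\emptyset$ by \cite{GR}, so $\cN(T\#T)=\{1\}$ by Lemma \ref{sum}. By Lemma \ref{cable}, the $(d+1,1)$-cable $J$ of $T\#T$ has $\cN(J)=\{d+1\}$. Let $K=J\#T$. By Lemma \ref{sum}, every $n\in\cN(K)$ is congruent to $1$ modulo $d$. Also, $K$ has an essential sphere with $m=d$ that misses the sphere of the connected sum. As shown above, this gives a tubing triple of type $(d,0)$. By Proposition \ref{farey}, $1+xd\in\cN(K)$ for all $x\geq 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
Let $S$ be an essential sphere with $2n$ punctures, where $n>2^{8t}$, isotoped to be normal and of least weight. Suppose that $k=k'$ for every exchange annulus of $S$. By Lemma \ref{lattice}, $2n$ then divides $|G\cap K|$ for every $G$ supported by $S$, and this contradicts Lemma \ref{small}.

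So some exchange annulus has $k\neq k'$, say $k>k'$. By Lemma \ref{weight}, the pushed annulus satisfies the hypotheses of Lemma \ref{exchange}. We obtain an essential sphere with $n'=n+\frac12(k-k')$ strings on each side. Since $1\leq k'<k<2n$, we have $n<n'<2n$. Repeating the argument shows that $\cN(K)$ is infinite.

For the last assertion, let $K_j$ be obtained from $T\#T$ by taking the $(2,1)$-cable $j$ times. By Lemma \ref{cable}, $\cN(K_j)=\{2^j\}$. Fix a triangulation of the cable space whose two boundary tori are triangulated in the same way with respect to their meridians and longitudes. Stack $j$ copies of it between a fixed triangulation of the exterior of $T\#T$ and a fixed triangulation of a solid torus with its core in the $1$-skeleton. After a barycentric subdivision, this is a simplicial triangulation of $S^3$ with $O(j)$ tetrahedra that contains $K_j$ in its $1$-skeleton. So the largest element of a finite set $\cN(K)$ can be exponential in $t$.
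\end{proof}

\end{document}
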